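\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\sV}{{\tt V}}
\newcommand{\sW}{{\tt W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Transversality of ordered $3$-gradings and\\
the endomorphism semigroup of a standard subspace}
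\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sV$ be a standard subspace whose modular objects come from an antiunitary
representation $U$ and from an element $h$ defining a $3$-grading of the Lie
algebra of $G$. A theorem of Neeb states that the semigroup
$S_\sV=\{g\in G\colon U(g)\sV\subseteq\sV\}$ equals $\exp(C_+)G_\sV\exp(C_-)$.
We give a short proof that uses only linear algebra, spectral theory and basic
facts on Lie groups and their unitary representations. The main step is a double
commutator computation: if two conjugate grading elements differ by an element of
a pointed invariant cone, then their flags are transversal. No structure theory of
Lie algebras, Jordan algebras or Lie semigroups is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A closed real subspace $\sV$ of a complex Hilbert space $\cH$ is \emph{standard} if
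$\sV\cap i\sV=\{0\}$ and $\sV+i\sV$ is dense. Its \emph{Tomita operator}
$T_\sV(\xi+i\eta):=\xi-i\eta$, for $\xi,\eta\in\sV$, is closed and has $\sV$ as its
space of fixed points. The polar decomposition $T_\sV=J_\sV\Delta_\sV^{1/2}$ defines
the \emph{modular objects}: an antiunitary involution $J_\sV$ and an injective
positive selfadjoint operator $\Delta_\sV$ (see \cite{Lo08}). Inclusions of standard
subspaces model inclusions of local algebras in quantum field theory, and one would
like to know which symmetries move $\sV$ into itself.

We work in the setting of \cite{Ne22}. Let $G$ be a finite dimensional Lie group, and
let $h\in\g$ be a \emph{grading element}, which means that
\[ \g=\g^{-1}\oplus\g^0\oplus\g^1\quad\text{for}\quad \g^j:=\ker(\ad h-j). \]
Let $\tau_G$ be an involutive automorphism of $G$ inducing $e^{\pi i\ad h}$ on $\g$.
Let $(U,\cH)$ be an antiunitary representation of $G\rtimes\{\id_G,\tau_G\}$ with
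discrete kernel, and let $\sV$ be the standard subspace with
\begin{equation}\label{eq:V}
 J_\sV=U(\tau_G)\quad\text{and}\quad \Delta_\sV=e^{2\pi i\,\partial U(h)}.
\end{equation}
Put
\begin{gather*}
 S_\sV:=\{g\in G\colon U(g)\sV\subseteq\sV\},\qquad
 G_\sV:=\{g\in G\colon U(g)\sV=\sV\},\\
 C:=\{x\in\g\colon -i\partial U(x)\ge0\},\qquad C_\pm:=(\pm C)\cap\g^{\pm1}.
\end{gather*}
The main theorem of Neeb's paper \cite[Thm.~3.4]{Ne22} is the identity
\begin{equation}\label{eq:main}
 S_\sV=\exp(C_+)\,G_\sV\exp(C_-).
\end{equation}

His proof first shows that $S_\sV$ is contained in
\[ S(h,C):=\{g\in G\colon h-\Ad(g)h\in C\}. \]
Most of the work then goes into factorizing the elements of $S(h,C)$. An invariant
Levi decomposition, root decompositions and maximal invariant cones reduce this
problem to conformal groups of simple euclidean Jordan algebras. There it is solved
by combining Lawson's theorem on Olshanski semigroups \cite{La91}, a maximality
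theorem \cite{Ne18}, and Koufany's decomposition of the compression semigroup of a
symmetric cone \cite{Ko95}. The return to $S_\sV$ uses complex Olshanski semigroups,
the Inclusion Theorem of \cite{Ne19} and the Araki--Zsid\'o Theorem \cite{AZ05}.
The lecture notes \cite[\S5.2]{Ne25} restate the theorem and derive the inclusion
$\supseteq$ from the Borchers--Wiesbrock Theorem instead. Triangular decompositions
of Olshanski semigroups were also obtained by Lawson and Lim \cite{LL00}, by way of
global hyperbolicity.

Our proof of \eqref{eq:main} keeps the first step and replaces the rest by two
observations.
\begin{itemize}
\item If $k=\Ad(g)h$ and $h-k\in C$, then the ascending flag of $h$ is transversal to
the descending flag of $k$ (Proposition~\ref{prop:trans}). The reason is simply that
$C$ contains no affine line. Transversality gives $g=\exp(x)\exp(y)g_0$, where
$x\in C_+$, $y\in C_-$, and $\Ad(g_0)h$ commutes with $h$ (Theorem~\ref{thm:fact}).
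\item Two standard subspaces with commuting modular groups are equal as soon as they
lie in a common standard subspace (Lemma~\ref{lem:rigid}). For $g\in S_\sV$ this
forces $g_0\in G_\sV$.
\end{itemize}
The first observation appears to be new. The step from transversality to a
factorization follows Bertram and Neeb \cite[Thm.~1.6]{BN04}, and the second
observation is a variant of a familiar core argument in modular theory. We also need
two known facts on standard subspaces, Lemmas~\ref{lem:mono} and~\ref{lem:borchers}.
All of these are proved below, so that Sections~\ref{sec:2} and~\ref{sec:3} contain
a complete proof of \eqref{eq:main}.

Section~\ref{sec:4} is not needed for \eqref{eq:main}. It recovers the Decomposition
Theorem for $S(h,C)$ and the other descriptions of the two semigroups given in
\cite{Ne22}. Only there do we quote Ado's theorem and, for the descriptions in terms
of Olshanski semigroups, Lawson's theorem.

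\subsection*{Notation}
\begin{itemize}
\item For any grading element $k$ we put $\g^j(k):=\ker(\ad k-j)$ and
$\fp_\pm(k):=\g^0(k)\oplus\g^{\pm1}(k)$. The argument is omitted if $k=h$. We write
$G^0:=\{g\in G\colon\Ad(g)h=h\}$.
\item A convex cone $C$ is \emph{pointed} if $C\cap-C=\{0\}$.
\item In an antiunitary representation, $U|_G$ is a strongly continuous unitary
representation and $U(\tau_G)$ is antiunitary. We write
$U(\exp tx)=e^{t\partial U(x)}$. The space $\cH^\infty$ of smooth vectors is a core
for every $\partial U(x)$, and $\partial U(x)\xi$ is linear in $x$ for
$\xi\in\cH^\infty$.
\item Scalar products are linear in the second argument.
\end{itemize}

\section{Factorization in $3$-graded Lie groups}\label{sec:2}

No representation occurs in this section. Here $G$ is a Lie group, $h\in\g$ is a
grading element, $C\subseteq\g$ is any pointed closed convex $\Ad(G)$-invariant cone,
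and $C_\pm:=(\pm C)\cap\g^{\pm1}$.

For a grading element $k$, we have $[\g^i(k),\g^j(k)]\subseteq\g^{i+j}(k)$. Hence
$\fp_\pm(k)$ is a subalgebra in which $\g^{\pm1}(k)$ is an ideal, and
\begin{equation}\label{eq:shift}
 e^{\ad x}k=k\mp x\quad\text{for}\quad x\in\g^{\pm1}(k).
\end{equation}

\subsection{Transversality}

We use the cone only through two standard remarks; for the second compare
\cite[Lemma~2.11]{Ne22}.

\begin{lem}\label{lem:cone}
Let $c\in C$.
\begin{itemize}
\item[\rm(i)] If $v\in\g$ and $[v,[v,c]]=0$, then $[v,c]=0$.
\item[\rm(ii)] The components $c_{\pm1}$ of $c$ in $\g^{\pm1}$ belong to $C$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $c+t[v,c]=e^{t\ad v}c\in C$ for all $t\in\R$. Dividing by $|t|$ and letting
$t\to\pm\infty$ gives $\pm[v,c]\in C$.

(ii) We have $c_{\pm1}=\lim_{t\to\infty}e^{-t}e^{\pm t\ad h}c$.
\end{proof}

\begin{prop}[Transversality]\label{prop:trans}
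If $k\in\Ad(G)h$ and $c:=h-k\in C$, then
\[ \g=\g^1(h)\oplus\fp_-(k)=\fp_+(h)\oplus\g^{-1}(k). \]
\end{prop}

\begin{proof}
Let $v\in\g^1(h)\cap\fp_-(k)$. Then $[v,c]=[k,v]-v$, and we consider
\[ w:=[v,[v,c]]=[v,[k,v]]. \]
Since $\ad v$ raises the $h$-degree by one, the first expression shows that
$w\in\g^1(h)$. Since $[k,v]$ lies in the ideal $\g^{-1}(k)$ of $\fp_-(k)$, the second
shows that $w\in\g^{-1}(k)$. Therefore $[w,c]=-2w$, and Lemma~\ref{lem:cone}(i),
applied to $w$, gives $w=0$. Now the same lemma applies to $v$ and gives $[v,c]=0$,
that is, $[k,v]=v$. As $v\in\fp_-(k)$, this means that $v=0$.

So far we have only used that $h$ and $k$ are grading elements with $h-k\in C$. The
pair $(-k,-h)$ has the same properties, so $\g^{-1}(k)\cap\fp_+(h)=\{0\}$ as well.
Both direct sums fill $\g$ because $\dim\g^j(k)=\dim\g^j(h)$.
\end{proof}

\subsection{The triangular factorization}

\begin{thm}[Factorization]\label{thm:fact}
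Every $g\in G$ with $h-\Ad(g)h\in C$ can be written as
\[ g=\exp(x)\exp(y)\,g_0\quad\text{with}\quad x\in C_+,\quad y\in C_-,\quad
 \Ad(g_0)h\in\g^0. \]
\end{thm}

\begin{proof}
Put $k:=\Ad(g)h$. By Proposition~\ref{prop:trans} there is an $x\in\g^1$ with
$e^{\ad x}h=h-x\in\fp_-(k)$. For $k':=e^{-\ad x}k$ this says that $h\in\fp_-(k')$, so
both $\fp_-(k')$ and its ideal $\g^{-1}(k')$ are invariant under $\ad h$. As
$e^{-\ad x}$ preserves $\g^1$ and $\fp_+$, these two spaces are still complements of
$\g^1$ and $\fp_+$, respectively. An $\ad h$-invariant complement of a sum of
eigenspaces of $\ad h$ is the sum of the remaining eigenspaces. Hence
\begin{equation}\label{eq:flag}
 \fp_-(k')=\fp_-\quad\text{and}\quad\g^{-1}(k')=\g^{-1}.
\end{equation}
In particular $k'=k_0+y$ with $k_0\in\g^0$ and $y\in\g^{-1}=\g^{-1}(k')$. By
\eqref{eq:shift}, the element $g_0:=\exp(-y)\exp(-x)g$ satisfies
\[ \Ad(g_0)h=e^{-\ad y}k'=k'-y=k_0\in\g^0. \]
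Finally, $C$ contains
\[ e^{-\ad x}(h-k)=x+(h-k_0)-y, \]
so $x\in C$ and $-y\in C$ by Lemma~\ref{lem:cone}(ii).
\end{proof}

\section{The semigroup $S_\sV$}\label{sec:3}

\subsection{Inclusions of standard subspaces}

If $\sV_1\subseteq\sV_2$ are standard subspaces, then $T_{\sV_2}$ extends $T_{\sV_1}$.
Both lemmas of this subsection come from this fact. The first goes back to Borchers
and Wiesbrock; see \cite[\S II.1]{Bo00} and \cite[Thm.~3.1]{Ne22}. As in \cite{Ne22},
we integrate an inequality between resolvents, which we obtain from the usual
variational formula.

\begin{lem}[Monotonicity]\label{lem:mono}
If $\sV_1\subseteq\sV_2$ are standard and $\xi$ lies in the domains of
$\log\Delta_{\sV_1}$ and $\log\Delta_{\sV_2}$, then
$\la\xi,\log(\Delta_{\sV_2})\xi\ra\le\la\xi,\log(\Delta_{\sV_1})\xi\ra$.
\end{lem}

\begin{proof}
For $t>0$ and $B:=t+\Delta_{\sV_j}$, we have
\[ r_j(t):=\la\xi,B^{-1}\xi\ra=\max_{\eta\in\cD(T_{\sV_j})}
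 \big(2\Re\la\xi,\eta\ra-t\|\eta\|^2-\|T_{\sV_j}\eta\|^2\big), \]
because the bracket equals $r_j(t)-\|B^{1/2}\eta-B^{-1/2}\xi\|^2$. As $T_{\sV_2}$
extends $T_{\sV_1}$, it follows that $r_1\le r_2$. For each $\lambda>0$, the integrand
in $\log\lambda=\int_0^\infty\big(\frac1{t+1}-\frac1{t+\lambda}\big)\,dt$ has constant
sign, and $|\log\lambda|$ is integrable for the spectral measure of $\xi$. So Fubini's
theorem gives
\[ \la\xi,\log(\Delta_{\sV_j})\xi\ra
 =\int_0^\infty\Big(\frac{\|\xi\|^2}{t+1}-r_j(t)\Big)\,dt.\qedhere \]
\end{proof}

The next proof adapts the core argument which shows that a standard subspace of $\sV$
invariant under the modular group of $\sV$ is all of $\sV$ (cf.~\cite{Lo08}).

\begin{lem}[Rigidity]\label{lem:rigid}
Let $\sV_1,\sV_2$ and $\sW$ be standard subspaces with $\sV_1,\sV_2\subseteq\sW$. If
$\Delta_{\sV_1}^{is}$ and $\Delta_{\sV_2}^{it}$ commute for all $s,t\in\R$, then
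$\sV_1=\sV_2$.
\end{lem}

\begin{proof}
The projections $\chi_{[1/n,n]}(\Delta_{\sV_1})\chi_{[1/n,n]}(\Delta_{\sV_2})$ commute
with both modular operators, converge strongly to the identity, and map into
$\cD:=\cD(T_{\sV_1})\cap\cD(T_{\sV_2})$. Hence $\cD$ is a core for both operators
$T_{\sV_j}=J_{\sV_j}\Delta_{\sV_j}^{1/2}$. On $\cD$ both agree with $T_\sW$, so
$T_{\sV_1}=T_{\sV_2}$.
\end{proof}

\subsection{The main theorem}

We return to the data $G,h,\tau_G,U,\sV,C$ of the introduction and abbreviate
$J:=J_\sV$ and $\Delta:=\Delta_\sV$. An element $x\in\g$ belongs to $C$ if and only if
$\la\xi,-i\partial U(x)\xi\ra\ge0$ for all $\xi\in\cH^\infty$. So $C$ is a closed
convex $\Ad(G)$-invariant cone. It is pointed because $\ker U$ is discrete. From
\eqref{eq:V} we obtain, for $g\in G$,
\begin{equation}\label{eq:cov}
 \log\Delta_{U(g)\sV}=2\pi i\,\partial U(\Ad(g)h),\qquad
 \Delta_{U(g)\sV}^{-it/2\pi}=U(\exp t\Ad(g)h).
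\end{equation}

The following lemma is the well-known converse of Borchers' Theorem (see
\cite{BGL02,Lo08}). We include the usual proof.

\begin{lem}\label{lem:borchers}
$\exp(C_\pm)\subseteq S_\sV$.
\end{lem}

\begin{proof}
Let $x\in C_\pm$ and $P:=-i\partial U(x)$, so that $\pm P\ge0$. On the strip
$0\le\Im z\le\pi$, the operators $F(z):=\exp(ie^{\pm z}P)$ are contractions. They
depend strongly continuously on $z$, and holomorphically in the interior. With
$u:=U(\exp x)$ and $R_z:=\Delta^{-iz/2\pi}$ we have
\[ F(t)R_t=R_tu\quad(t\in\R),\qquad F(\pi i)=U(\exp(-x))=JuJ. \]
Let $\xi\in\sV\subseteq\cD(\Delta^{1/2})$, and let $\eta$ lie in the range of some
$\chi_{[1/n,n]}(\Delta)$. The two sides of
\[ \la\eta,F(z)R_z\xi\ra=\la R_{-\bar z}\eta,u\xi\ra \]
are continuous on the strip, holomorphic in its interior, and equal for real $z$.
So they are equal at $z=\pi i$. Since $J\Delta^{1/2}\xi=\xi$, this reads
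$\la\eta,Ju\xi\ra=\la\Delta^{1/2}\eta,u\xi\ra$. The vectors $\eta$ form a core for the
selfadjoint operator $\Delta^{1/2}$. Hence $u\xi\in\cD(\Delta^{1/2})$ and
$\Delta^{1/2}u\xi=Ju\xi$, that is, $u\xi\in\sV$.
\end{proof}

\begin{thm}[Neeb]\label{thm:main}
Let $G$ be a Lie group, $h\in\g$ a grading element, and $\tau_G$ an involutive
automorphism of $G$ inducing $e^{\pi i\ad h}$. Let $U$ be an antiunitary
representation of $G\rtimes\{\id_G,\tau_G\}$ with discrete kernel, and define $\sV$ by
\eqref{eq:V}. Then
\[ S_\sV=\exp(C_+)\,G_\sV\exp(C_-). \]
\end{thm}

\begin{proof}
The inclusion $\supseteq$ follows from Lemma~\ref{lem:borchers}.

Conversely, let $g\in S_\sV$. By \eqref{eq:cov} and Lemma~\ref{lem:mono}, applied to
$U(g)\sV\subseteq\sV$,
\[ \la\xi,-i\partial U(h-\Ad(g)h)\xi\ra\ge0\quad\text{for}\quad\xi\in\cH^\infty. \]
Thus $h-\Ad(g)h\in C$. By Theorem~\ref{thm:fact}, $g=sg_0$, where $s=\exp(x)\exp(y)$
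with $x\in C_+$ and $y\in C_-$, and where $\Ad(g_0)h$ commutes with $h$.

Both $s$ and $sg_0$ belong to $S_\sV$, the former by Lemma~\ref{lem:borchers}. So
$\sV$ and $U(g_0)\sV$ are both contained in the standard subspace $U(s)^{-1}\sV$.
Their modular groups commute by \eqref{eq:cov}, and Lemma~\ref{lem:rigid} gives
$g_0\in G_\sV$.

Since $\ker U$ is discrete, \eqref{eq:cov} also shows that $G_\sV\subseteq G^0$.
Hence $\Ad(g_0)$ preserves $C_-$, and
\[ g=\exp(x)\,g_0\exp(\Ad(g_0)^{-1}y)\in\exp(C_+)\,G_\sV\exp(C_-).\qedhere \]
\end{proof}

\section{Complements}\label{sec:4}

From now on $G$ is connected, and $h$ and $C$ are as in Section~\ref{sec:2}.

\subsection{The Decomposition Theorem}

To describe $S(h,C)$ itself, we must show that the factor $g_0$ in
Theorem~\ref{thm:fact} fixes $h$. The next lemma is \cite[Lemma~2.2]{Ne22}, with a
different proof.

\begin{lem}\label{lem:center}
If $g\in G$ and $z:=\Ad(g)h-h$ is central in $\g$, then $z=0$.
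\end{lem}

\begin{proof}
By Ado's theorem we may regard $\g$ as a Lie algebra of matrices. Then $\Ad(g)$ is
conjugation by a matrix $a=e^{x_1}\cdots e^{x_m}$ with $x_j\in\g$. The matrices $z$ and
$e^{2\pi ih}$ commute with $\g$, the latter because $e^{2\pi i\ad h}=\id_{\g_\C}$. So
they commute with $a$. Therefore
$e^{2\pi ih}=ae^{2\pi ih}a^{-1}=e^{2\pi ih}e^{2\pi iz}$, and $z$ is diagonalizable with
integer eigenvalues. But $\tr(z^2)=\tr(zaha^{-1})-\tr(zh)=0$.
\end{proof}

\begin{thm}[{\cite[Thm.~2.16]{Ne22}}]\label{thm:dec}
$S(h,C)=\exp(C_+)G^0\exp(C_-)=\exp(C_-)G^0\exp(C_+)$.
\end{thm}

\begin{proof}
The invariance of $C$ makes $S(h,C)$ a semigroup. It contains $G^0$ and, by
\eqref{eq:shift}, $\exp(C_\pm)$. As $G^0$ normalizes $\exp(C_\pm)$, it remains to show
that $k_0=\Ad(g_0)h$ equals $h$ in the proof of Theorem~\ref{thm:fact}.

Applying $e^{-\ad y}$ to \eqref{eq:flag} gives $\fp_-(k_0)=\fp_-$ and
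$\g^{-1}(k_0)=\g^{-1}$. So $\ad k_0$ and $\ad h$ induce the same maps on the successive
quotients of the flag $0\subseteq\g^{-1}\subseteq\fp_-\subseteq\g$. Since $k_0\in\g^0$,
both preserve each $\g^j$, and hence $\ad k_0=\ad h$. Lemma~\ref{lem:center} now gives
$k_0=h$.
\end{proof}

\subsection{Olshanski semigroups}

Like \cite{Ne22}, we pass to the polar form by means of the following case of Lawson's
theorem (\cite{La91}, \cite[Thm.~7.34, Cor.~7.35]{HN93}).

\begin{quote}
\emph{Let $\g=\mathfrak h\oplus\mathfrak q$ be the decomposition into the
$(\pm1)$-eigenspaces of an involutive automorphism, and let $H$ be the integral
subgroup of $\mathfrak h$ in the simply connected group of $\g$. Let
$W\subseteq\mathfrak q$ be a pointed closed convex $\Ad(H)$-invariant cone such that
$\ad w$ has real spectrum for every $w\in W$. Then $H\exp(W)$ is a semigroup.}
\end{quote}

\begin{cor}
We have $S(h,C)=G^0\exp(C_++C_-)$. In the setting of Theorem~\ref{thm:main} we also
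have $S_\sV=G_\sV\exp(C_++C_-)$.
\end{cor}

\begin{proof}
Let $c$ be an interior point of $C$ relative to the ideal $C-C$. The group
$e^{\R\ad c}$ preserves the compact set $C\cap(c-C)$, which has interior points in
$C-C$, so it is bounded on $C-C$. As $[c,\g]\subseteq C-C$, the spectrum of $\ad c$ is
imaginary. By continuity this holds for all $c\in C$. For $x\in C_+$ and $y\in C_-$,
the automorphism $e^{\frac{\pi i}2\ad h}$ of $\g_\C$ maps $x+y$ to $i(x-y)\in iC$. So
Lawson's theorem applies to $\mathfrak h=\g^0$ and $W=C_++C_-$. Projecting to $G$, we
obtain
\[ \exp(C_+)\exp(C_-)\subseteq H\exp(W),\quad\text{where now}\quad
 H:=\la\exp\g^0\ra\subseteq G. \]

Let $(S,K)$ be $(S(h,C),G^0)$ or $(S_\sV,G_\sV)$. Then $H\subseteq K\subseteq G^0$,
because in the second case $U(H)$ commutes with $J$ and $\Delta$. By
Theorems~\ref{thm:dec} and~\ref{thm:main},
$S=K\exp(C_+)\exp(C_-)\subseteq K\exp(W)$. Conversely, $S$ is a closed semigroup
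containing $K$ and $\exp(C_\pm)$, so it contains $K\exp(W)$ by the Trotter product
formula.
\end{proof}

The inclusions $H\subseteq G_\sV\subseteq G^0$ show that $G_\sV$ is open in $G^0$. So
the monotone map $U(g)\sV\mapsto\Ad(g)h$ from $G/G_\sV$ to $G/G^0$ is a covering.

\begin{rem}
The analytic description of $S(h,C)$ in \cite[Thm.~2.21]{Ne22} also follows. Let $G$
be simply connected, and let $S(iC)=G\Exp(iC)\cong G\times C$ be the complex Olshanski
semigroup, with its homomorphism to $G_\C$ and the lifted exponential map
$\Exp\colon\g+iC\to S(iC)$. The assertion is that $g\in S(h,C)$ if and only if
$\beta(t):=\exp(th)g\exp(-th)$ extends to a continuous map from the strip
$0\le\Im z\le\pi$ to $S(iC)$ whose image in $G_\C$ is holomorphic in the interior.

For $g=\exp(x)g_0\exp(y)$ as in Theorem~\ref{thm:dec}, such an extension is
$\Exp(e^zx)g_0\Exp(e^{-z}y)$. Conversely, suppose that an extension exists. For small
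$s>0$ write $g^{-1}\beta(is)=\exp(a_s)\Exp(ic_s)$, where $a_s\in\g$ and $c_s\in C$ tend
to $0$ with $s$. By uniqueness of analytic continuation, we have in $G_\C$
\[ \exp(a_s)\exp(ic_s)=\exp(is\Ad(g)^{-1}h)\exp(-ish). \]
As $(a,c)\mapsto\exp(a)\exp(ic)$ is a local diffeomorphism at $0$, it follows that
$\Ad(g)^{-1}h-h=\lim_{s\to0+}c_s/s\in C$. Applying $\Ad(g)$ gives $g\in S(h,C)$.
\end{rem}

\end{document}
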